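\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Wr}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}{\operatorname{ang}}

\begin{document}

\title{Sharp lifetime of the asymmetric effective model for the kicked double well system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case lifetime of the levels of the asymmetric effective model for the kicked double well is found at high kick frequency $\nu$, including its prefactor. The mean force $F>0$ is fixed and arbitrary. It is proved that a level cannot be emptied faster than at an explicit rate $\gamma\propto\nu^{(1+F)/8}\exp(-\alpha\nu^{3/4}+\beta b\nu^{1/4})$, where $b$ is the barrier parameter. Along a sequence of resonant frequencies complete Rabi oscillations occur at asymptotically this rate, so the bound is optimal. The quasienergy splitting is shown to agree with the static one up to a term of fourth order in the period.
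\end{abstract}

\section{Introduction}

A quantum particle in a rapidly changing field often moves as if the potential were static. This is one of the ways to understand the control of tunneling by a periodic force. Such a force can enhance~\cite{Lin} or suppress~\cite{Grossmann} tunneling in a double well, and control of this kind has been achieved with cold atoms~\cite{Kierig}. Two questions arise for any static effective model: how accurate its levels are, and how long it remains valid.

The first question is usually treated by formal series in the period. For kicked systems one uses the Campbell--Baker--Hausdorff (CBH) formula~\cite{Scharf} or a high-frequency expansion~\cite{Rahav,Band}. Kuvshinov, Kuzmin and Piatrou~\cite{KKP} applied the CBH formula to a double well with kicks proportional to $x$. They kept the leading term, which is an asymmetric double well, deduced a formula for the quasienergy splitting and tested it numerically. They did not estimate the error or the time of validity.

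The second question concerns absorption of energy from the field. Exponentially long lower bounds on the time of validity are known for lattice systems with bounded local terms~\cite{Mori,Abanin}. For unbounded Hamiltonians that are continuous in time, Burgarth, Hillier, Lonigro and Richter~\cite{BHLR} recently justified every finite order of the expansion, with errors that are powers of the period. The expected obstruction beyond all orders is a set of narrow avoided crossings with high levels~\cite{Hone,Weinberg}. Haga~\cite{Haga} found numerically that the expansion diverges for a driven quartic oscillator and suggested such resonances as the cause. The static matrix elements between low and high levels are estimated semiclassically by Landau's method~\cite{LL}, and an exponential upper bound for the quartic oscillator was proved by Bachas~\cite{Bachas}.

These matrix elements alone do not give the lifetime. At fixed force, the higher orders of perturbation theory are not small in comparison with the first order if they are estimated term by term. A similar difficulty is known for exponentially small separatrix splitting in classical mechanics~\cite{DS}. Our main idea is to show that the position operators at different times almost commute, in a norm that resolves their exponentially small entries. The higher orders then cancel.

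In this paper we obtain matching upper and lower bounds for the system of Ref.~\cite{KKP}. At every high frequency, a level of the asymmetric well is depleted no faster than at the rate $\gamma_j(\nu)$ given in (\ref{gamma}). At suitable resonant frequencies it is emptied at this rate. The precise statements are (\ref{resA})--(\ref{life}), and the splitting is given by (\ref{split}). We know of no earlier proof of such asymptotics, with the prefactor, for a driven anharmonic oscillator.

\section{Matrix elements for the asymmetric double well}\label{sec:static}

The kicked system has the Hamiltonian ($\hbar=1$)
\[
\frac{p^2}{2\mu}+a_0x^4-a_2x^2+\epsilon\,x\sum_{k=-\infty}^{\infty}\delta(t-kT).
\]
We measure lengths in units of $\ell=(2\mu a_0)^{-1/6}$ and energies in units of $a_0\ell^4$, and put $b=a_2/(a_0\ell^2)$. In these units let $\nu=2\pi/T$ be the frequency and $F=\epsilon/T$ the mean force. The one-period evolution operator and the effective Hamiltonian of Ref.~\cite{KKP} are
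\begin{equation}\label{UH}
U=e^{-iFTx}e^{-iT(H-Fx)},\qquad H=p^2+W(x),\quad W=x^4-bx^2+Fx .
\end{equation}
We fix a real $b$, a force $F>0$ and a level number $j$, and let $\nu\to\infty$. Negative $F$ is covered by reflection. The positive constants $C$, $c$ depend only on $b$, $F$, $j$.

Let $E_0<E_1<\dots$ be the levels of $H$, $\omega_n=E_{n+1}-E_n$ their spacings, and $\psi_n$ the real normalized eigenfunctions. We define the tail amplitudes $c_n^\pm\ne0$, with $c_n^+>0$, by
\begin{equation}\label{tails}
\psi_n(x)\sim c_n^\pm\,|x|^{-1\mp F/2}\exp\left(-|x|^3/3+b|x|/2\right),\qquad x\to\pm\infty .
\end{equation}
We need the elements $x_{nm}=\langle\psi_n,x\psi_m\rangle$ uniformly in both indices. We first express them through Stokes multipliers.

Put $\varphi(x)=x^3/3-bx/2+(F/2)\ln x$. By Sibuya's theorem~\cite[Ch.~2]{Sibuya}, for every integer $k$ the equation $u''=(W-E)u$ has a solution $u_k$, entire in $x$ and $E$, such that
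\begin{equation}\label{sib}
u_k\sim x^{-1}e^{-(-1)^k\varphi(x)},\qquad u_k'\sim-(-1)^kx^2u_k
\end{equation}
as $x\to\infty$. This holds uniformly in closed subsectors of $|\arg x-k\pi/3|<\pi/2$ and for bounded $E$. Write $\Wr[u,v]=uv'-u'v$ and $q=e^{i\pi F}$. Then $\Wr[u_k,u_{k\pm1}]=2(-1)^k$, and
\begin{equation}\label{stokes}
u_{k+1}-u_{k-1}=s_k(E)\,u_k,\qquad u_{k+6}=q^{-(-1)^k}u_k ,
\end{equation}
where $s_k$ are the Stokes multipliers. With $\tilde u=-e^{-i\pi F/2}u_3$ we have $\psi_n=c_n^+u_0=c_n^-\tilde u$ at $E=E_n$.

At an eigenvalue the solutions $u_0$, $u_3$, $u_6$ are proportional. From (\ref{stokes}),
\[
u_3=(1+s_1s_2)u_1+s_2u_0,\qquad u_6=(1+s_4s_5)u_4+s_5u_3 ,
\]
so $s_1s_2=s_4s_5=-1$, $u_0=-s_1u_3$ and $s_5=-s_1/q$. It follows that $u_4=u_0/q+s_1u_{-1}$. Subtracting $u_2=u_0+s_1u_1$ determines $s_3$. Thus at $E=E_n$
\begin{equation}\label{srel}
\begin{gathered}
s_1=e^{-i\pi F/2}c_n^-/c_n^+,\qquad s_2=-1/s_1,\qquad s_3=s_1(s_0s_1+1-1/q),\\
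s_4=q/s_1,\qquad s_5=-s_1/q .
\end{gathered}
\end{equation}

Let $u_k,s_k$ refer to $E_n$, and let $v_k,\hat s_k$ be the same objects for $E_m$. Put $g_k=u_kv_{k+1}$ for even $k$ and $g_k=u_{k+1}v_k$ for odd $k$. Then $g_{k+6}=g_k$, and $g_k\sim x^{-2}$ for $k\pi/3\le\arg x\le(k+1)\pi/3$. The difference $g_k-g_{k-1}$ equals $\hat s_ku_kv_k$ for even $k$ and $s_ku_kv_k$ for odd $k$. We integrate $xg_k$ around the part $|x|\le R$ of its sector, add the six results and let $R\to\infty$. Each arc gives $i\pi/3$, so Cauchy's theorem yields
\[
\hat s_0A_0+s_1A_1+\hat s_2A_2+s_3A_3+\hat s_4A_4+s_5A_5=-2\pi i,
\qquad A_k=\int_0^{\infty e^{ik\pi/3}}\!\!xu_kv_k\,dx .
\]
A second relation is obtained by exchanging $s$ and $\hat s$. We multiply the first by $\hat s_1$, the second by $s_1$, and subtract. By (\ref{srel}) the terms with $A_1,A_2,A_4,A_5$ cancel, leaving
\[
(\hat s_0\hat s_1-s_0s_1)(A_0-s_1\hat s_1A_3)=-2\pi i(\hat s_1-s_1).
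\]
Here $A_0-s_1\hat s_1A_3=\int_{-\infty}^\infty xu_0v_0\,dx$. Hence
\begin{equation}\label{exact}
(\theta_n-\theta_m)\,x_{nm}=2\pi\,(c_n^-c_m^+-c_n^+c_m^-),\qquad \theta_n=is_0(E_n)\,c_n^-/c_n^+ .
\end{equation}

Next we find these quantities for large $n$. Put $\lambda=E^{1/4}$ and
\begin{equation}\label{ab}
\begin{gathered}
\alpha=\frac{\Gamma(1/4)^2}{6\sqrt{2\pi}},\qquad \beta=\frac{\Gamma(3/4)^2}{2\sqrt{2\pi}},\\
\Phi=\alpha\lambda^3-\beta b\lambda,\qquad \Theta=\alpha\lambda^3+\beta b\lambda,\qquad \rho=(E/4)^{F/8}.
\end{gathered}
\end{equation}
We let $\operatorname{Re}E\to+\infty$ with $|\operatorname{Im}E|\le|\lambda|$, so that $\operatorname{Im}\Theta$ is bounded.

We use the Liouville--Green theorem~\cite[Ch.~6, \S11]{Olver}. If $Q\ne0$ on a ray and $\operatorname{Re}\int\sqrt Q\,dx$ decreases along it, then $u''=Qu$ has a solution $Q^{-1/4}e^{\int\sqrt Q\,dx}(1+\varepsilon)$ with $|\varepsilon|,|Q^{-1/2}\varepsilon'|\le e^{\mathcal V}-1$. Here $\mathcal V$ is the integral of $|Q^{-1/4}(Q^{-1/4})''|$ from $x$ to infinity. For $Q=W-E$ on the ray $x=re^{i\pi/4}$ we have
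\[
\sqrt Q\,dx=e^{3\pi i/4}\left[\sqrt{r^4+E}+\frac{ibr^2-Fe^{i\pi/4}r}{2\sqrt{r^4+E}}+O\big((|\lambda|+r)^{-2}\big)\right]dr .
\]
The theorem applies with $\mathcal V=O(\lambda^{-3})$, and its decaying solution is a multiple of $u_1$. The factor is fixed by (\ref{sib}) and the integrals
\begin{gather*}
\int_0^\infty\!\big(\sqrt{r^4+E}-r^2\big)dr=\sqrt2\,\alpha\lambda^3,\qquad
\int_0^\infty\!\Big(1-\frac{r^2}{\sqrt{r^4+E}}\Big)dr=2\sqrt2\,\beta\lambda,\\
\int_0^R\frac{r\,dr}{\sqrt{r^4+E}}=\ln\frac{\sqrt2R}{\lambda}+o(1).
\end{gather*}
The conjugate ray gives $u_{-1}$. With $\vartheta_\pm=\Theta+\pi/4\pm\pi F/8$ we find, up to factors $1+O(\lambda^{-1})$,
\[
u_{\pm1}(0)=\lambda^{-1}\rho\,e^{\Phi\mp i\vartheta_-},\quad
u_{\pm1}'(0)=\pm i\lambda^2u_{\pm1}(0),\quad
s_0=\tfrac12\Wr[u_1,u_{-1}]=-i\rho^2e^{2\Phi}.
\]
Now $u_0=(u_1-u_{-1})/s_0$, and $\tilde u$ is obtained from $u_0$ by changing the signs of $x$ and $F$. Therefore at $x=0$
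\begin{equation}\label{cauchy}
\begin{aligned}
(\lambda u_0,\,u_0'/\lambda)&=2\rho^{-1}e^{-\Phi}\big[(\sin\vartheta_-,\,-\cos\vartheta_-)+O(\lambda^{-1})\big],\\
(\lambda\tilde u,\,\tilde u'/\lambda)&=2\rho\,e^{-\Phi}\big[(\sin\vartheta_+,\,\cos\vartheta_+)+O(\lambda^{-1})\big].
\end{aligned}
\end{equation}
The levels are the zeros of $\mathcal D(E)=\Wr[u_0,\tilde u]=4e^{-2\Phi}[\cos2\Theta+O(\lambda^{-1})]$. The remainder is analytic, so its derivative on the real axis is $O(\lambda^{-2})$ by Cauchy's estimate. Hence, for a fixed integer $n_0$,
\begin{equation}\label{BS}
2\Theta(E_n)=\pi\big(n+n_0+\tfrac12\big)+O(n^{-1/3}),\qquad
\omega_n=\frac{2\pi}{3\alpha}E_n^{1/4}+O(1).
\end{equation}

Integration of $\partial_x\Wr[\partial_Eu_0,\tilde u]=u_0\tilde u=-\partial_x\Wr[u_0,\partial_E\tilde u]$ over the two half-lines gives $\mathcal D'(E_n)=-1/(c_n^+c_n^-)$. The ratio $|c_n^+/c_n^-|$ is read from (\ref{cauchy}). The sign of $c_n^-$ is $(-1)^n$, because $\psi_n$ has $n$ nodes. Put $\rho_n=\rho(E_n)$ and $w_n=\Phi(E_n)-\ln\rho_n$. Up to factors $1+O(1/\omega_n)$ we obtain
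\begin{equation}\label{cas}
c_n^+=\sqrt{\frac{\omega_n}{4\pi}}\,\rho_n^2e^{w_n},\quad
c_n^-=(-1)^n\sqrt{\frac{\omega_n}{4\pi}}\,e^{w_n},\quad
\theta_n=(-1)^n\rho_n^2e^{2w_n}.
\end{equation}

Note that $w_{n+1}-w_n\to\pi/2$. For the finitely many small $n$ we choose $\rho_n$ and $w_n$ so that $0<\rho_n\le\rho_{n+1}$ and $w_{n+1}-w_n\ge3/2$ hold for all $n$. There is then an $m_0$ such that
\begin{equation}\label{ratio}
|\theta_m/\theta_n|\le\min\big(\tfrac12,\,Ce^{-(n-m)}\big)\qquad\text{for } n>m,\ n\ge m_0 .
\end{equation}
For the diagonal elements we have $|x_{nn}|\le\langle\psi_n,x^4\psi_n\rangle^{1/4}\le C\omega_n$. Together with (\ref{exact}) and (\ref{cas}) this gives
\begin{equation}\label{xbound}
|x_{nm}|\le C\sqrt{\omega_n\omega_m}\;e^{-|w_n-w_m|}\qquad\text{for all } n,m .
\end{equation}
Since $\rho_n\to\infty$, the same formulas give $|x_{nj}|\sim|c_j^-|\sqrt{\pi\omega_n}\,e^{-w_n}$. Thus
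\begin{equation}\label{xgamma}
F|x_{nj}|=(1+o(1))\,\gamma\qquad\text{whenever } E_n-\nu=o(\nu^{1/4}),
\end{equation}
where
\begin{equation}\label{gamma}
\gamma=\gamma_j(\nu)=\pi\sqrt{\frac{2}{3\alpha}}\;F\,|c_j^-|\;\nu^{1/8}\Big(\frac\nu4\Big)^{F/8}
\exp\big(-\alpha\nu^{3/4}+\beta b\,\nu^{1/4}\big).
\end{equation}
In the next two sections we show that $\gamma$ is the actual resonant transition rate in the kicked system.

\section{Effective evolution operator for the kicked system}\label{sec:op}

Let $E_*$ be the level nearest to $E_j+\nu$, and let $N$ be the largest index with $E_N\le2.7E_*$. Denote by $P$ the projection on $\psi_0,\dots,\psi_N$. On its range we put
\[
X=PxP,\qquad D=e^{-iTH},\qquad U_N=e^{-iFTX}e^{-iT(H-FX)} .
\]
The truncation error is estimated at the end of the section. We have $N=O(\nu^{3/4})$, and for indices up to $N$ we have $\omega_m=O(\nu^{1/4})$, $\sum T\omega_m=O(1)$ and $T|E_n-E_m|\le6\pi$. We write $\delta=\nu^{-1/4}$.

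We use the matrix norm
\[
\|A\|_*=\max_{n,m\le N}\frac{|A_{nm}|\,e^{|w_n-w_m|}}{T\sqrt{\omega_n\omega_m}} .
\]
A second norm $\|A\|_\sharp$ is defined in the same way with the weights
\[
\tilde w_n=w_n-\frac{E_n}{3\nu}\ln\nu .
\]
For large $\nu$ these satisfy $\tilde w_{n+1}-\tilde w_n\ge1$, and $\|A\|_\sharp\le\|A\|_*$. Both norms are unchanged by multiplication with diagonal unitary matrices. Both are submultiplicative up to a constant, because $\sum T\omega_m=O(1)$. By the Schur test the operator norm is at most $C\nu^{-3/4}\|A\|_\sharp$. For $E_n-\nu=o(\nu^{1/4})$ the definitions give
\begin{equation}\label{entry}
|A_{nj}|\le CT\gamma\,\|A\|_*,\qquad |A_{nj}|\le C\nu^{1/3}\,T\gamma\,\|A\|_\sharp .
\end{equation}

For a function $f(\xi)$ on $[-6\pi,6\pi]$ define the matrix
\[
X[f]_{nm}=T\,f\big(T(E_n-E_m)\big)\,x_{nm}.
\]
All functions used below are bounded together with their first derivatives, uniformly in $\nu$. By (\ref{xbound}), $\|X[f]\|_*\le C$. This bound contains no small parameter, but the bound for a commutator does.

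To see this, take $n\ge l$; the other entries follow by transposition. We have
\begin{equation}\label{sum}
\big[X[f],X[g]\big]_{nl}=T^2\sum_{m\le N}h(TE_m)\,x_{nm}x_{ml},
\end{equation}
where $h(s)=f(TE_n-s)g(s-TE_l)-g(TE_n-s)f(s-TE_l)$. Put $\Lambda=\sqrt{\omega_n\omega_l}\,e^{-(w_n-w_l)}$. By (\ref{xbound}), the terms with $m\ge n$, $m\le l$ or $m<m_0$ contribute $O(\nu^{1/4}\Lambda)$ to the sum. In the other terms we use (\ref{exact}) in the form
\[
x_{nm}=\frac{2\pi}{\theta_n}(c_n^-c_m^+-c_n^+c_m^-)+\frac{\theta_m}{\theta_n}x_{nm},
\]
and likewise for $x_{ml}$. By (\ref{ratio}), the terms containing $\theta_m/\theta_n$ or $\theta_l/\theta_m$ again contribute $O(\nu^{1/4}\Lambda)$. What remains of $x_{nm}x_{ml}$ is
\[
\frac{4\pi^2}{\theta_n\theta_m}\Big[(c_n^-c_l^++c_n^+c_l^-)\,c_m^+c_m^--c_n^-c_l^-(c_m^+)^2-c_n^+c_l^+(c_m^-)^2\Big].
\]
By (\ref{cas}) this equals
\begin{equation}\label{three}
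\omega_m\Big[\Lambda_1+(-1)^m\Lambda_2\,\frac{\rho_m^2}{\rho_n^2}+(-1)^m\Lambda_3\,\frac{\rho_l^2}{\rho_m^2}\Big]+O(\Lambda),
\end{equation}
where $\Lambda_1,\Lambda_2,\Lambda_3$ are $O(\Lambda)$ and do not depend on $m$.

The first term of (\ref{three}) produces the Riemann sum
\[
\sum_m\omega_mh(TE_m)=\int_{E_l}^{E_n}h(TE)\,dE+O(\nu^{1/4}).
\]
The integral vanishes, because the integrand is odd about the midpoint of the interval. The next two terms produce alternating sums. Such a sum is bounded by the maximum plus the total variation of its amplitude. The ratios of the $\rho$'s are monotone and lie in $[0,1]$, $h$ has bounded variation, and $\omega_{m+1}-\omega_m=O(1)$ by (\ref{BS}). So these two terms contribute $O(N\Lambda)$, as do the remainders in (\ref{three}). Since $TN=O(\delta)$, we have proved that
\begin{equation}\label{comm}
\big\|\big[X[f],X[g]\big]\big\|_*\le C\delta .
\end{equation}

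It follows that an ordered exponential of matrices $X[f_s]$, over an $s$-interval of bounded length, differs from $\exp X[\int f_s\,ds]$ by $O(\delta)$ in the norm $\|\cdot\|_*$. Indeed, any reordering of $k$ factors takes at most $k^2$ exchanges of neighbours, and each exchange costs at most $C^k\delta$. The $k$-th terms of the two series therefore differ by at most $k^2C^k\delta/k!$.

We apply this to $U_N$. The matrix $e^{-iT(H-FX)}D^{-1}$ is the ordered exponential of $X[iFe^{-is\xi}]$ over $0\le s\le1$. Also $e^{-iFTX}=e^{X[-iF]}$ and $DX[g]D^{-1}=X[e^{-i\xi}g]$. Hence, for $V=e^{X[g]}$,
\begin{equation}\label{conj}
V^{-1}U_NVD^{-1}=\exp X\big[f-(1-e^{-i\xi})g\big]+R,\qquad \|R\|_*\le C\delta,
\end{equation}
where
\[
f(\xi)=-iF\Big(1-\int_0^1e^{-is\xi}ds\Big),\qquad f(0)=0,\quad f(2\pi)=-iF .
\]
Let $\chi$ be a real, smooth, even function, equal to $0$ for $|\xi|\le3\pi/2$ and to $1$ for $|\xi|\ge7\pi/4$. We choose $g=(1-\chi)f/(1-e^{-i\xi})$. This function is smooth and satisfies $\overline{g(-\xi)}=-g(\xi)$. So $V$ is unitary, $\|V-1\|_*\le C$, and $V-1$ tends to zero in operator norm.

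The exponent in (\ref{conj}) becomes $Z=X[\chi f]$. Its entries vanish unless $|E_n-E_m|\ge3\nu/4$. For such entries the second weight is smaller than the first by at least the factor $\nu^{1/4}$. Therefore $\|Z\|_\sharp\le C\delta$ and $\|e^Z-1-Z\|_\sharp\le C\delta^2$. If $E_n-\nu=o(\nu^{1/4})$, then $|Z_{nj}|=(1+o(1))T\gamma$ by (\ref{xgamma}). By (\ref{entry}), the $(n,j)$ entries of $R$ and $e^Z-1-Z$ are $O(\nu^{-1/6}T\gamma)$. We arrive at the effective evolution operator
\begin{equation}\label{normal}
\begin{gathered}
\tilde U=V^{-1}U_NV=D+B,\qquad \|B\|_\sharp\le C\delta,\\
|B_{nj}|=(1+o(1))\,T\gamma\quad\text{if } E_n-\nu=o(\nu^{1/4}).
\end{gathered}
\end{equation}

It remains to control the truncation. Consider vectors $\phi$ in the range of $P$ such that
\begin{equation}\label{local}
|\phi_m|\le\nu^Ce^{-|w_m-w_a|}\quad\text{for some level $a$ with } E_a\le(1+o(1))\nu .
\end{equation}
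This property is preserved, with a larger $C$, by diagonal unitary matrices and by matrices $1+A$ with bounded $\|A\|_*$. In particular it is preserved by $V$, $e^{-isFX}$ and $e^{-is(H-FX)}$ for $0\le s\le T$. By (\ref{xbound}) it implies
\[
\|(1-P)x\phi\|\le\nu^{C'}e^{-(w_N-w_a)}\le\exp(-1.1\,\alpha\nu^{3/4})
\]
for large $\nu$, since $2.7^{3/4}>2.1$. Duhamel's formula gives
\[
\|(e^{-iTA}-e^{-iTPAP})\phi\|\le\int_0^T\|(1-P)A\,e^{-isPAP}\phi\|\,ds .
\]
We use it for $A=H-Fx$ and for $A=Fx$. In both cases $(1-P)AP=\mp F(1-P)xP$. Consequently every vector with the property (\ref{local}) satisfies
\begin{equation}\label{trunc}
\|UV\phi-V\tilde U\phi\|=o(T\gamma).
\end{equation}

\section{Lifetime of the effective asymmetric model}\label{sec:life}

We now eliminate the nonresonant levels by the Feshbach--Schur method. Put $D_m=e^{-iTE_m}$ and $d_m=\dist(E_m-E_j,\nu\mathbb Z)$. Let $I$ be the set of $m\le N$ with $d_m\le\omega_m/\ln\nu$. For large $\nu$ it consists of $j$, at most one level $n$ near $E_j+\nu$, and at most one level $n'$ near $E_j+2\nu$. Outside $I$ we have $d_m\ge c$, and
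\[
\sum_{m\notin I}\frac{\omega_m}{d_m}\le C\ln\nu .
\]
Indeed, the boundedly many levels adjacent to the points $E_j+k\nu$ give at most $\ln\nu$ each. The other terms are bounded by comparison with the integral of $1/\dist(E-E_j,\nu\mathbb Z)$.

In the disc $|z-D_j|\le T\sqrt\delta$ we have $|z-D_m|\ge cTd_m$ for $m\notin I$. Let $G$ be the diagonal matrix with entries $(z-D_m)^{-1}$ for $m\notin I$ and $0$ for $m\in I$. Then $\|AGA'\|_\sharp\le C\ln\nu\,\|A\|_\sharp\|A'\|_\sharp$. Hence the series
\[
K(z)=B+BGB+BGBGB+\dots
\]
converges, is analytic in the disc, and satisfies $\|K-B\|_\sharp\le C\delta^2\ln\nu$. Since $\nu^{1/3}\delta^2\ln\nu\to0$, formulas (\ref{entry}) and (\ref{normal}) give
\begin{equation}\label{K}
|K_{nj}|=(1+o(1))T\gamma,\quad K_{n'j}=o(T\gamma),\quad K_{jj}=O(\delta T),\quad K_{nn}=O(T).
\end{equation}

For $a\in I$ put $\phi^a=\psi_a+GK\psi_a$. For $m\notin I$ its components obey
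\[
|\phi^a_m|\le C\delta\ln\nu\,\sqrt{\omega_a/\omega_m}\;e^{-|\tilde w_m-\tilde w_a|}.
\]
We have $\omega_a/\omega_m\le C(1+|a-m|)$, so $\|\phi^a-\psi_a\|=o(1)$. The two weights differ by a factor of at most $\nu$, so $\phi^a$ has the property (\ref{local}). From $B\phi^a=K\psi_a$ we get
\begin{equation}\label{fesh}
(\tilde U-z)\phi^a=(D_a-z)\psi_a+\sum_{a'\in I}K_{a'a}\psi_{a'} .
\end{equation}

By Rouch\'e's theorem the equation $z=D_j+K_{jj}(z)$ has exactly one root in the disc. From now on $z$ is this root. For $a=j$ the right side of (\ref{fesh}) is then orthogonal to $\phi^j$, and its norm is at most $(1+o(1))T\gamma$. Since $\tilde U$ is unitary,
\begin{equation}\label{modz}
1-|z|^2=O(T^2\gamma^2).
\end{equation}
We define the quasienergy $\eta_j=E_j+o(1)$ by $e^{-iT\eta_j}=z/|z|$. By (\ref{trunc}), the unit vector $\Psi=V\phi^j/\|\phi^j\|$ satisfies
\begin{equation}\label{quasi}
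\|(U-e^{-iT\eta_j})\Psi\|\le(1+o(1))\,T\gamma,\qquad \|\Psi-\psi_j\|=o(1).
\end{equation}
No frequencies have been excluded here.

Next we show that (\ref{quasi}) cannot be improved. Call $n$ \emph{regular} if the distance from $2E_n-E_j$ to the spectrum of $H$ is at least $\omega_n/\sqrt{\ln n}$. The regular $n$ have density one. To see this, put $\tau_n=\frac2\pi\Theta(2E_n-E_j)-\frac12$. By (\ref{BS}), $\dist(\tau_n,\mathbb Z)\to0$ along the irregular $n$, while $\tau_{n+1}-\tau_n\to2^{3/4}$. A sequence whose differences tend to an irrational number is uniformly distributed modulo one~\cite[Ch.~1, Theorem~3.3]{KN}. So the irregular $n$ have density zero.

Take a large regular $n$ and let $\nu$ vary in the interval $|\nu-(E_n-E_j)|\le\ln n$. On this interval $N$ is constant, $I=\{j,n\}$, and the root $z$ is continuous in $\nu$. Consider the matrix
\[
M=\begin{pmatrix}z&K_{jn}\\K_{nj}&z'\end{pmatrix},\qquad z'=D_n+K_{nn}.
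\]
By (\ref{K}), $z'/z=1-iT(E_n-E_j-\nu)+O(T)$. The imaginary part changes sign on the interval, so $z'/z$ is real and positive at some point $\nu=\nu_n$. We work at this frequency.

For $a\in\{j,n\}$, equation (\ref{fesh}) reads
\begin{equation}\label{two}
\tilde U\phi^a=z(\phi^a-\psi_a)+\sum_{a'}M_{a'a}\psi_{a'} .
\end{equation}
The vectors $\phi^a-\psi_a$ are orthogonal to $\psi_j$ and $\psi_n$. Unitarity of $\tilde U$ and (\ref{modz}) give
\[
(M^\dagger M-1)_{aa'}=(1-|z|^2)\,\langle\phi^a-\psi_a,\phi^{a'}-\psi_{a'}\rangle=O(T^2\gamma^2).
\]
The off-diagonal entry shows that $\bar zK_{jn}=-\overline{K_{nj}}\,z'+O(T^2\gamma^2)$. The second diagonal entry then shows that $|z'|=1+O(T^2\gamma^2)$, and hence $z'=z+O(T^2\gamma^2)$. With (\ref{K}) we conclude that $M=M_0+o(T\gamma)$, where
\[
M_0=e^{-iT\eta_j}\begin{pmatrix}\cos T\gamma&-\bar\zeta\sin T\gamma\\ \zeta\sin T\gamma&\cos T\gamma\end{pmatrix},\qquad|\zeta|=1 .
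\]
Since $M-z=O(T\gamma)$ and $\phi^a-\psi_a=o(1)$, formulas (\ref{two}) and (\ref{trunc}) give
\begin{equation}\label{rot}
UV\phi^a=\sum_{a'}(M_0)_{a'a}V\phi^{a'}+o(T\gamma).
\end{equation}

Finally we iterate over many periods. The angle $\ang(u,v)=\arccos\operatorname{Re}\langle u,v\rangle$ is a metric on unit vectors, and unitary operators preserve it. By (\ref{quasi}), each application of $e^{iT\eta_j}U$ moves $\Psi$ by an angle of at most $(1+o(1))T\gamma$. In (\ref{rot}) both $U$ and $M_0$ are unitary, so the errors of successive periods at most add. This proves our main result.

\medskip
\emph{Fix $b\in\mathbb R$, $F>0$ and $j\ge0$, and let $\gamma=\gamma_j(\nu)$ be given by (\ref{gamma}). There are real numbers $\eta_j(\nu)$ such that the following holds uniformly over all times $t=kT$, $k=0,1,2,\dots$.}

\emph{(a) As $\nu\to\infty$ through all real values,}
\begin{equation}\label{resA}
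\ang\big(U^k\psi_j,\;e^{-i\eta_jt}\psi_j\big)\le(1+o(1))\,\gamma t+o(1).
\end{equation}

\emph{(b) For a set of integers $n$ of density one there are frequencies $\nu_n=E_n-E_j+O(\ln n)$ and numbers $\zeta_n$ of modulus one such that, at $\nu=\nu_n\to\infty$,}
\begin{equation}\label{resB}
\big\|U^k\psi_j-e^{-i\eta_jt}\big(\psi_j\cos\gamma t+\zeta_n\psi_n\sin\gamma t\big)\big\|=o(1)\,(1+\gamma t).
\end{equation}
\medskip

The first consequence is the sharp lifetime. For $0<\kappa<\pi/2$ let $t_j(\nu,\kappa)$ be the first time $kT$ at which $|\langle\psi_j,U^k\psi_j\rangle|\le\cos\kappa$, or infinity if there is no such time. Part (a) bounds it from below, and part (b) attains the bound:
\begin{equation}\label{life}
\liminf_{\nu\to\infty}\ \gamma_j(\nu)\,t_j(\nu,\kappa)=\kappa .
\end{equation}

The second consequence is that corrections to the effective Hamiltonian cannot extend this time. Let $H_\nu$ be any self-adjoint operators that have normalized eigenvectors tending to $\psi_j$. Then $e^{-iH_\nu t}\psi_j$ stays within $o(1)$ of a multiple of $\psi_j$ for all $t$. At $\nu=\nu_n$ and $\gamma t\to\pi/2$ the true state is asymptotically orthogonal to it, by (\ref{resB}).

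\section{Quasienergy splitting}

It remains to compute $\eta_j$. We pass to the Kramers--Henneberger frame~\cite{Henn}. Let $s=t/T\in[0,1]$, and let $\mathcal B_2(s)=s^2-s+1/6$ and $\mathcal B_3(s)=s(s-\frac12)(s-1)$ be the Bernoulli polynomials. Between two kicks we substitute
\[
\psi(x,t)=\exp\Big[iF\big(t-\tfrac T2\big)x-iF^2\!\int_0^t\!\big(t'-\tfrac T2\big)^2dt'-i\mathcal Et\Big]\,
y\big(x-FT^2\mathcal B_2(s),\,s\big).
\]
The equation $i\partial_t\psi=(H-Fx)\psi$ becomes
\begin{equation}\label{KH}
i\partial_sy=T\big[p^2+W\big(x+FT^2\mathcal B_2(s)\big)-\mathcal E\big]y .
\end{equation}
If $y(\cdot,1)=y(\cdot,0)$, the kick returns $\psi$ to its initial value multiplied by $\exp[-iT(\mathcal E+F^2T^2/12)]$.

We expand $y=\psi_j+\sum_{k\ge1}T^ky_k$, $\mathcal E=E_j+\sum_{k\ge1}T^k\mathcal E_k$ and $W(x+FT^2\mathcal B_2)=W+\sum_{l\ge1}T^lW_l$. With $y_0=\psi_j$, equation (\ref{KH}) gives
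\[
i\partial_sy_{k+1}=(H-E_j)y_k+\sum_{l=1}^k(W_l-\mathcal E_l)\,y_{k-l}.
\]
The preceding equation of this chain fixes $y_k$ up to its mean over $s$. Periodicity of $y_{k+1}$ requires the right side to have zero mean. This determines $\mathcal E_k$ and the mean of $y_k$, which we take orthogonal to $\psi_j$. Each $y_k$ is a polynomial in $s$ with coefficients in the Schwartz space.

Using $\int_0^1\mathcal B_2\,ds=\int_0^1\mathcal B_2\mathcal B_3\,ds=0$ and $\int_0^1\mathcal B_2^2\,ds=1/180$, we find
\begin{gather*}
y_1=y_2=0,\qquad y_3=-\tfrac i3F\mathcal B_3W'\psi_j,\\
\mathcal E_1=\mathcal E_2=\mathcal E_3=\mathcal E_5=0,\qquad \mathcal E_4=\frac{F^2}{360}\langle W''\rangle_j ,
\end{gather*}
where $\langle\cdot\rangle_j$ is the expectation in $\psi_j$.

We cut the series at order $L$ and apply Duhamel's formula. This gives a vector $\Psi'\to\psi_j$ and a number $\eta'=\mathcal E+F^2T^2/12$ with $\|(U-e^{-iT\eta'})\Psi'\|=O(T^{L+1})$. We take the scalar product with $\Psi$ and use (\ref{quasi}). Since $\langle\Psi,\Psi'\rangle\to1$, we get $\eta_j-\eta'=O(T^L)$. Thus the series is asymptotic to $\eta_j$ to all orders, and
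\begin{equation}\label{eta}
\eta_j=E_j+\frac{F^2T^2}{12}+\frac{F^2T^4}{360}\langle12x^2-2b\rangle_j+O(T^6).
\end{equation}
These coefficients have the form expected from the formal theory of Ref.~\cite{Rahav}. The second-order term is common to all levels. The splitting is therefore
\begin{equation}\label{split}
\Delta=\eta_{j+1}-\eta_j=E_{j+1}-E_j+\frac{F^2T^4}{30}\big(\langle x^2\rangle_{j+1}-\langle x^2\rangle_j\big)+O(T^6).
\end{equation}
The formula of Ref.~\cite{KKP}, which reads $\Delta=F\sqrt{2b}$ in our units, is the two-oscillator approximation to the static gap $E_{j+1}-E_j$ of a doublet.

By (\ref{resA}) and (\ref{eta}), the Hamiltonian $H$ itself describes any fixed finite superposition of levels, up to a common phase, for $t=o(T^{-4})$. With $E_j$ replaced by $\eta_j$ it does so for $t=o(1/\gamma)$. The numbers $\eta_j$ are quasienergies in the sense of (\ref{quasi}); we do not assume that $U$ has exact eigenvectors.

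\section{Conclusions}

The asymmetric effective model for the kicked double well has been justified at every sufficiently high frequency and for any fixed nonzero mean force. Its level splittings are correct up to a term of order $T^4$, which has been computed. Its states survive for times of order $1/\gamma_j(\nu)$. At resonant frequencies they are transferred completely to a high level in the time $(1+o(1))\pi/2\gamma_j(\nu)$. The stretched exponential, the force-dependent power of $\nu$ and the constant in (\ref{gamma}) are therefore all optimal.

The results are asymptotic at fixed $b$, $F$ and $j$. They give no explicit threshold in $\nu$, and so say nothing about the moderate frequencies used in the numerical examples of Ref.~\cite{KKP}. Estimates uniform in the barrier height remain an open problem.

\end{document}
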